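\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\Db}{\overline D}
\newcommand{\dbar}{\overline\partial}
\setlist[enumerate]{label=(\roman*),leftmargin=*,itemsep=3pt}

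\title[Siegel disks in the Eremenko--Lyubich class]{Rotation Numbers of Siegel Disks of\\ Entire Functions in the Eremenko--Lyubich Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37F50; Secondary: 37F10, 30D05, 30E10}
\keywords{Transcendental entire functions; Siegel disks; Brjuno condition; Eremenko--Lyubich class; quasiconformal surgery.}

\begin{document}

\begin{abstract}
For every irrational number $\alpha$, we construct a transcendental entire function which has a Siegel disk of rotation number $\alpha$ and whose set of singular values is bounded, with at most one accumulation point. Hence the Brjuno condition is not necessary for linearization in the Eremenko--Lyubich class. Its necessity for functions with finitely many singular values, recently proved by Geyer, already fails when the singular values form a convergent sequence. The construction alternates a quasiconformal surgery with an approximation that replaces singularities by thin logarithmic tracts.
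\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $\alpha$ be an irrational number, put $\lambda=e^{2\pi i\alpha}$, and let $f$ be a nonlinear entire function with $f(0)=0$ and $f'(0)=\lambda$. The fixed point $0$ is \emph{linearizable} if there is a conformal map $h$, defined near $0$ and fixing $0$, such that
\[
 f(h(\zeta))=h(\lambda\zeta).
\]
The Fatou component containing $0$ is then a \emph{Siegel disk} with \emph{rotation number} $\alpha$. Write $q_n$ for the denominators of the continued fraction convergents of $\alpha$. The \emph{Brjuno condition} is
\begin{equation}\label{eq:brjuno}
 \sum_{n}\frac{\log q_{n+1}}{q_n}<\infty .
\end{equation}

The \emph{singular set} $S(f)$ is the smallest closed subset of $\C$ over whose complement $f$ is a covering map. It is the closure of the set of critical and finite asymptotic values. A transcendental entire function belongs to the Speiser class $\calS$ if $S(f)$ is finite, and to the Eremenko--Lyubich class $\calB$ if $S(f)$ is bounded (see \cite{EremenkoLyubich}). We ask which rotation numbers occur for Siegel disks of functions in $\calB$.

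Extending the theorem of Siegel \cite{Siegel}, Brjuno \cite{Brjuno} and R\"ussmann \cite{Russmann} proved that \eqref{eq:brjuno} implies linearizability for every holomorphic germ. Yoccoz \cite{Yoccoz} proved the converse for quadratic polynomials, and Douady \cite{Douady} conjectured it for all rational maps of degree at least two. The corresponding question for nonlinear entire functions is recorded in \cite[Problem~2.83(a)]{HaymanLingham}. For a long time the converse was known only for special transcendental families (see \cite{Geyer2001,Okuyama}).

Two cases have recently been settled. Dudko, Luo and Zhang \cite{DudkoLuoZhang} proved Douady's conjecture for polynomials, and Geyer \cite[Theorem~1.1]{GeyerFinite} proved that \eqref{eq:brjuno} is necessary for rational maps and for transcendental meromorphic functions with finitely many singular values. Thus only Brjuno numbers occur in $\calS$. In the opposite direction, Geyer \cite{GeyerGrowth} showed that every irrational number is the rotation number of a Siegel disk of some transcendental entire function, which can be chosen without critical points. This answers a question in \cite[Section~1.8.3]{DudkoLuoZhang} about entire functions subject to no further restriction.

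The class $\calB$ lies between these two cases. To our knowledge, no function in $\calB$ with a non-Brjuno Siegel disk has been found, and neither result indicates the answer. The history of wandering domains is a useful comparison. They exist for entire functions \cite{Baker} and do not exist in $\calS$ \cite{EremenkoLyubich}, but their existence in $\calB$ remained open until the work of Bishop \cite{Bishop}. One obstacle is that Runge's theorem gives no control of singular values.

We show that all rotation numbers occur in $\calB$, and that a single accumulation point of singular values is enough.

\begin{theorem}\label{thm:main}
For every irrational number $\alpha$, there exists a transcendental entire function $f$ with $f(0)=0$ and $f'(0)=e^{2\pi i\alpha}$ such that
\begin{enumerate}
\item $f$ has an unbounded Siegel disk centered at $0$;
\item $S(f)$ is bounded and has at most one accumulation point.
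\end{enumerate}
In particular, $f\in\calB$.
\end{theorem}

If $\alpha$ violates \eqref{eq:brjuno}, then $S(f)$ is infinite by \cite[Theorem~1.1]{GeyerFinite}. It therefore consists of a convergent sequence and its limit. As a topological space, this is the smallest singular set that such a function can have. The proof of Theorem~\ref{thm:main} does not use \cite{DudkoLuoZhang,GeyerFinite,GeyerGrowth}. It gives no bound for the order of growth of $f$.

We obtain $f$ as a limit of \emph{models}. A model rotates a Jordan domain $\Delta$ exactly, and is holomorphic in the plane except on one arc $J\subset\partial\Delta$. The task is to move $J$ to infinity while its image shrinks to a point. Two operations are used.

The first replaces a model by an entire function. We enclose the singularities in thin corridors leading to infinity, and add a term $e^{N\tau}/(\tau+4)^2$, where $\tau$ is a conformal coordinate on the corridor. For large $N$, there are no critical points where this term is of definite size. Hence the new singular values stay close to the values of the model along the corridors. Entire functions with a prescribed tract have long been built from Cauchy integrals; for the class $\calB$ see Rempe-Gillen \cite{RempeGillen}. High powers of a function with a prescribed level curve are familiar from lemniscate constructions such as \cite{Lindsey}. A version of Runge's theorem with control of critical values was proved, by quasiconformal methods, by Bishop and Lazebnik \cite{BishopLazebnik}.

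The second operation restores the exact rotation, at the price of a new singular arc. It is a quasiconformal surgery in the spirit of Shishikura \cite{Shishikura}. Every orbit on the circle meets a given arc within a bounded time, so no small divisors appear. To move the singular arc outward, we attach a long thin finger to the rotation domain, together with a finite chain of its preimages. The last finger of the chain becomes part of the image of the new singular arc, and so it must be small. This is the main difficulty in the class $\calB$. We overcome it by showing that the new tracts stop the lifts of a given arc.

The paper is organized as follows. Section~\ref{sec:preliminaries} contains the facts on inverse branches that we need and defines the models. Section~\ref{sec:corridors} proves the approximation result, and Section~\ref{sec:surgery} carries out the surgery. Section~\ref{sec:induction} combines them into the inductive step. Section~\ref{sec:limit} passes to the limit.

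\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and classical results}\label{subsec:classical}

The number $\lambda=e^{2\pi i\alpha}$ is fixed throughout. We write $D(z,r)$ and $\Db(z,r)$ for open and closed disks, and put $\D=D(0,1)$ and $\T=\partial\D$. The $\varepsilon$-neighborhood of a set $X$ is denoted by $[X]_\varepsilon$. A set lies \emph{beyond $R$} if it does not meet $\Db(0,R)$. A \emph{corridor} is a domain in $\C$ whose boundary on the sphere is a Jordan curve through $\infty$.

Besides the standard theorems of Koebe and Carath\'eodory (see \cite{Pommerenke}), we use the following facts.

\emph{Approximation.} Suppose that a compact subset of the sphere has finitely many complementary components. By Mergelyan's theorem, every function that is continuous on this set and holomorphic in its interior is a uniform limit of rational functions with poles off the set (see \cite[Chapter~III]{Gaier}).

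\emph{The Cauchy transform.} If $\omega$ is bounded and compactly supported, then
\[
 \calC\omega(z)=\frac1\pi\int\frac{\omega(\zeta)}{z-\zeta}\,dA(\zeta)
\]
is continuous, tends to $0$ at infinity, and satisfies $\dbar\,\calC\omega=\omega$. If $\omega$ vanishes outside $X$, then
\begin{equation}\label{eq:cauchy}
 \|\calC\omega\|_\infty\le2\|\omega\|_\infty\sqrt{\area(X)/\pi}.
\end{equation}

\emph{Quasiconformal maps.} The $(1+\varepsilon)$-quasiconformal homeomorphisms of $\C$ that fix $0$ and $1$, and their inverses, tend to the identity locally uniformly as $\varepsilon\to0$ (see \cite[Chapter~II]{LehtoVirtanen}).

\emph{Plane topology.} A compact component of a closed set $Y\subset\C$ has arbitrarily small open neighborhoods whose boundaries miss $Y$. An arc has arbitrarily small neighborhoods that are closed Jordan domains. Suppose that $h$ is a homeomorphism of $\Db(0,t)$ into $\C$, and that $\Gamma$ is a simple curve from $h(t)$ to $\infty$ with no other point in the image of $h$. By the Schoenflies theorem, $h$ extends to a homeomorphism $\Theta$ of $\C$ with $\Theta([t,\infty))=\Gamma$.

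Finally, let $\Theta$ be a homeomorphism of $\C$, and let $w\ge0$ be a continuous function that is positive exactly on $(t',t'')$, where $0<t'<t''<\infty$. The arcs
\[
 \{\Theta(t+isw(t)):t'<t<t''\},\qquad s>0,
\]
are pairwise disjoint and miss $\Theta(\Db(0,t'))$. Hence there are arbitrarily small $s$ for which the arc avoids a given countable set. We call the replacement of $\Theta((t',t''))$ by such an arc a \emph{generic perturbation}.

\subsection{Inverse branches and tame functions}

Let $J$ be empty or a compact arc, and let $F:\C\setminus J\to\C$ be holomorphic and nonconstant. For $z\notin J$, let $d_F(z)$ be the supremum of the radii $\rho$ for which there is a holomorphic map $\psi:D(F(z),\rho)\to\C\setminus J$ with $F\circ\psi=\id$ and $\psi(F(z))=z$. Thus $d_F(z)=0$ exactly when $z$ is a critical point. The set of critical values is denoted by $\CV(F)$.

\begin{lemma}[Perturbation of a branch]\label{lem:perturb}
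Let $\psi$ be univalent on $D(w,\rho)$, let $G$ be holomorphic on its image, and let $c\in\C$. If $|G(\psi(t))-t-c|\le\eta$ on $D(w,\rho)$, then $d_G(\psi(w))\ge\rho-2\eta$.
\end{lemma}
\begin{proof}
We may assume that $\rho>2\eta$. By Rouch\'e's theorem, $G\circ\psi-c$ takes each value in $D(w,\rho-\eta)$ exactly once. It therefore has a holomorphic inverse on this disk. The disk contains $D(G(\psi(w))-c,\rho-2\eta)$.
\end{proof}

\begin{lemma}[Branches near infinity]\label{lem:far-branches}
Suppose that $z_k\to\infty$ and $F(z_k)\to w\in\C$. Let $\psi_k$ be inverse branches of $F$ on $D(w,\rho)$ with $\psi_k(F(z_k))=z_k$. Then $\psi_k\to\infty$ locally uniformly.
\end{lemma}
\begin{proof}
The maps $\psi_k$ omit two fixed points of $\C$. We can take two points of $J$ or, if $J$ is empty, two points where $|F-w|>\rho$. The assertion follows from the theorems of Montel and Hurwitz.
\end{proof}

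We call $F$ \emph{tame with exceptional value $a\in\C$} if the following conditions hold.
\begin{enumerate}[label=(T\arabic*)]
\item $F$ is bounded near $J$, and $\CV(F)$ is bounded.
\item If $z_k\to\infty$ and $F(z_k)\to w\in\C\setminus\{a\}$, then $\liminf d_F(z_k)>0$.
\end{enumerate}
Let $\Cl(F)$ be the compact set of all limits of $F$ along sequences tending to $J$, and put $\calA(F)=\Cl(F)\cup\{a\}$. For an open set $D\supset\calA(F)$, let
\[
 \nu(F,D)=\#\{z:F'(z)=0,\ F(z)\notin D\},
\]
where critical points are counted with multiplicity.

\begin{lemma}[Covering properties]\label{lem:tame}
Let $F$ be tame.
\begin{enumerate}
\item The number $\nu(F,D)$ is finite for every open set $D\supset\calA(F)$.
\item Let $B$ be a disk whose closure misses $\calA(F)$. All but finitely many components of $F^{-1}(B)$ are mapped conformally onto $B$, and the others are relatively compact in $\C\setminus J$. If $B$ contains no critical value, all components are mapped conformally onto $B$.
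\item For every $\rho>0$, there is a compact set $C\subset\C\setminus J$ such that $d_F(z)\ge\rho$ whenever $z\notin C\cup J$ and $\dist(F(z),\calA(F))\ge3\rho$.
\end{enumerate}
In particular, if $F$ is entire, then $S(F)\subset\{a\}\cup\CV(F)$ is countable.
\end{lemma}
\begin{proof}
Fix $w\in\C\setminus\calA(F)$. By (T2) and the definition of $\Cl(F)$, there are $\rho_w>0$ and a compact set $C_w\subset\C\setminus J$ such that $d_F(z)\ge\rho_w$ whenever $z\notin C_w$ and $|F(z)-w|<\rho_w$. Hence only finitely many critical points have values near $w$. Since $\CV(F)$ is bounded, this proves (i).

Every component of $F^{-1}(D(w,\rho_w/2))$ that is not contained in $C_w$ is mapped conformally onto $D(w,\rho_w/2)$. The components contained in $C_w$ are mapped properly. They are finite in number, since each contains a preimage of $w$. Now let $B'$ be a disk that contains $\overline B$ and whose closure misses $\calA(F)$. The local description shows that $F$ is a covering over $B'$ minus finitely many critical values. It also shows that a small loop around one of these values moves only finitely many sheets. Finitely many such loops generate the fundamental group. Hence all but finitely many components of $F^{-1}(B')$ have degree one, and the others are mapped properly with finite degree. Restricting to $B$ proves (ii).

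If $|F(z)|$ is sufficiently large, the last assertion of (ii) gives $d_F(z)\ge\rho$. The remaining values at distance at least $3\rho$ from $\calA(F)$ lie in a compact set of such values. Cover it by finitely many disks $D(w_i,\rho)$ centered in this set, and apply (ii) to the disks $D(w_i,2\rho)$. This proves (iii).
\end{proof}

\subsection{Models}

A \emph{model} is a tuple $\calM=(F,\Delta,J,\Gamma,a,\delta)$ with the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item $\Delta$ is a bounded Jordan domain containing $0$, and $J\subset\partial\Delta$ is a compact arc. The function $F:\C\setminus J\to\C$ is tame with exceptional value $a$.
\item $F$ maps $\Delta$ conformally onto itself, with $F(0)=0$ and $F'(0)=\lambda$. It has no critical point on $\partial\Delta\setminus J$.
\item $\Gamma$ is a simple curve to $\infty$ which starts at an interior point $p$ of the arc $J$ and has no other point in $\overline\Delta$. Along $\Gamma$, the function $F$ tends to $a$.
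\item $\Cl(F)\cup F(\Gamma\setminus\{p\})\subset D(a,\delta)$.
\end{enumerate}

\section{Removing singularities along corridors}\label{sec:corridors}

In the following proposition, parts (ii) and (iii) control the new singular values. Part (iv) says that lifts of an arc cannot travel along or across the new tracts.

\begin{proposition}[Approximation with thin tracts]\label{prop:corridor}
Let $T$ be a union of finitely many disjoint corridors, let $X\subset T$ be compact, and let $F$ be holomorphic on $\C\setminus X$. Suppose that $F(T\setminus X)$ is contained in a disk $D$, and that $F(z)\to b$ as $z\to\infty$ in $T$. Then there are entire functions $G_N$ with the following properties.
\begin{enumerate}
\item $G_N\to F$ uniformly on $\C\setminus T$. For each $N$, we have $G_N(z)-F(z)\to0$ as $z\to\infty$ in $\C\setminus T$.
\item For every $\eta>0$ and all sufficiently large $N$, every critical point $z\in T$ of $G_N$ satisfies $\dist(G_N(z),D)<\eta$.
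\item For all sufficiently large $N$, if $z_k\to\infty$ in $T$ and $G_N(z_k)\to w\in\C\setminus\{b\}$, then $\liminf d_{G_N}(z_k)>0$.
\item Let $\Sigma$ be a compact set with connected complement. Suppose that, along a subsequence, continua $Z_N$ with $G_N(Z_N)\subset\Sigma$ converge in the Hausdorff metric to a compact set $Z\subset\C$ with more than one point. Then $Z\cap X=\varnothing$ and $F(Z)\subset\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants denoted by $C$ are independent of $N$.

\emph{Step 1. The construction.}
Let $\tau$ map each component of $T$ conformally onto $\{\Rea w>-3\}$, with $\infty$ corresponding to $\infty$. After dilating this half-plane about $-3$, we may assume that $\Rea\tau>2$ on $X$. Write $\psi$ for the inverse of $\tau$ on the component under consideration, and put
\[
 E_N=\frac{e^{N\tau}}{(\tau+4)^2}\quad\text{on }T.
\]
Choose a smooth function $\beta$ with compact support in $\{\Rea\tau>1\}$ and with $\beta=1$ near $X$. Then $F_0=(1-\beta)F$ extends smoothly to $\C$. Set
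\[
 u_N=-\calC\bigl(\dbar F_0/E_N\bigr).
\]
We have $\|u_N\|_\infty\le Ce^{-N}$, and $F_0+E_N(1+u_N)$ is holomorphic in $T$.

Let $\chi=\chi_0(\Rea\tau)$ on $T$ and $\chi=0$ elsewhere, where $0\le\chi_0\le1$ is smooth, vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. The set $\{\Rea\tau\ge-2\}$ is closed in $\C$, so $\chi$ is smooth. Moreover,
\[
 \dbar\bigl(F_0+\chi E_N(1+u_N)\bigr)=E_N(1+u_N)\,\dbar\chi=:\omega_N.
\]
In each corridor, the support of $\omega_N$ is covered by the sets $\psi(Q_n)$, where $Q_n=[-2,-1]\times[n,n+1]$ and $n\in\Z$. Let $\ell_n$ be the value of $|\psi'|$ at the center of $Q_n$. Koebe's distortion theorem gives
\[
 \area\psi(Q_n)\le C\ell_n^2\quad\text{and}\quad
 |\omega_N|\le\frac{Ce^{-N}}{(1+n^2)\,\ell_n}\ \text{ on }\psi(Q_n).
\]
By \eqref{eq:cauchy}, the Cauchy transform of the part of $\omega_N$ on $\psi(Q_n)$ is bounded by $Ce^{-N}/(1+n^2)$. Summing these transforms and changing the sign, we obtain a continuous function $e_N$ with
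\[
 \dbar e_N=-\omega_N,\quad \|e_N\|_\infty\le Ce^{-N}\quad\text{and}\quad e_N(z)\to0\text{ as }z\to\infty.
\]
By Weyl's lemma,
\begin{equation}\label{eq:GN}
 G_N=A_N+\chi E_N(1+u_N),\quad\text{where } A_N=F_0+e_N,
\end{equation}
is entire. Outside $T$ we have $G_N=F+e_N$, which proves (i).

\emph{Step 2. Inverse branches in the corridors.}
Let $z\in T$ with $\Rea\tau(z)\ge-1/2$, and let $N\ge2$. For $t\in D(1,1/2)$, put $z_t=\psi(\tau(z)+N^{-1}\log t)$. Then $\chi(z_t)=1$, and \eqref{eq:GN} gives
\[
 \frac{G_N(z_t)-A_N(z)}{E_N(z)}=t+O(1/N)+\frac{A_N(z_t)-A_N(z)}{E_N(z)},
\]
uniformly in $z$ and $t$. By Lemma~\ref{lem:perturb}, there is $N_0$ such that, for $N\ge N_0$,
\begin{equation}\label{eq:criterion}
 \sup_t|A_N(z_t)-A_N(z)|\le\frac{|E_N(z)|}{16}
 \quad\Longrightarrow\quad d_{G_N}(z)\ge\frac{|E_N(z)|}{4}.
\end{equation}

The function $F_0\circ\psi$ is smooth and bounded on $\{\Rea w>-3\}$, and holomorphic outside a compact subset. It is therefore Lipschitz on $\{\Rea w\ge-1\}$, and the supremum in \eqref{eq:criterion} is at most $C/N$. Suppose that $z\in T$ and $\dist(G_N(z),D)\ge\eta$. If $z$ is in the support of $\beta$, then $|E_N(z)|\ge e^N/C$. Otherwise $F_0(z)\in D$. In both cases, $|E_N(z)|\ge\eta/4$ once $N$ is large. Since $|E_N|\le e^{N\Rea\tau}$, this forces $\Rea\tau(z)\ge-1/2$ for large $N$. Thus \eqref{eq:criterion} applies, and $z$ is not critical. This proves (ii).

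For (iii), fix $N\ge N_0$ so large that $\|u_N\|_\infty\le1$. We have $A_N\to b$ at infinity in $T$. Hence $|E_N(z_k)|\ge|w-b|/4$ for large $k$. Since $\tau(z_k)\to\infty$, and $|E_N|\le|\tau+4|^{-2}$ where $\Rea\tau\le0$, it follows that $\Rea\tau(z_k)>0$ for large $k$. The supremum in \eqref{eq:criterion} tends to zero along $z_k$. This proves (iii).

\emph{Step 3. Limits of connected preimages.}
The functions $G_N$ tend to $\infty$ locally uniformly on $\{\Rea\tau>0\}$. Thus $Z$ misses this set, which contains $X$. They tend to $F$ locally uniformly on the complement of the closed set $\{\Rea\tau\ge0\}$. It remains to consider a point $y\in Z$ with $\Rea\tau(y)=0$.

Suppose that $F(y)\notin\Sigma$. Then some simple curve from $0$ to $\infty$ misses $\Sigma-F(y)$. Hence a compact neighborhood $\Sigma'$ of $\Sigma-F(y)$ carries a continuous, and therefore bounded, branch of the logarithm. Choose a small closed disk $O\subset T$ about $y$ which does not contain $Z$, and on which $\chi=1$ and $\beta=0$. If $O$ is small enough, then for large $N$,
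\[
 E_N(1+u_N)=G_N-F-e_N\in\Sigma'\quad\text{on }Z_N\cap O.
\]
The set $Z_N\cap O$ contains a continuum joining $\partial O$ to a point that tends to $y$. On this continuum,
\[
 N\tau-2\log(\tau+4)+\log(1+u_N)
\]
differs by a constant from a function bounded independently of $N$. The oscillation of $\tau$ on it is therefore $O(1/N)$. This contradicts the univalence of $\tau$ on $O$, and proves (iv).
\end{proof}

\section{Surgery along a chain of arcs}\label{sec:surgery}

Call $\rho\in(0,1/2)$ \emph{admissible} if $|\lambda-1|>\rho$ and no power of $\lambda$ lies on $\partial D(1,\rho)$. For admissible $\rho$, set
\begin{equation}\label{eq:BIM}
 B=D(1,\rho),\quad I=\overline B\cap\T\quad\text{and}\quad M=\min\{j\ge1:\lambda^{-j}\in B\}.
\end{equation}
Thus $2\le M<\infty$. We fix an admissible $\rho$ in this section.

\subsection{Linearization away from an arc}

\begin{lemma}[Smooth linearization]\label{lem:kappa}
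Let $g$ be holomorphic on $D(0,1+\rho)$ and sufficiently close to $\zeta\mapsto\lambda\zeta$ in the uniform norm. There is a diffeomorphism $\kappa$ of $\C$, equal to the identity near $0$ and on $D(1,\rho/2)$, such that
\[
 \kappa(g(\zeta))=\lambda\kappa(\zeta)\quad\text{if}\quad
 \bigl||\zeta|-1\bigr|\le\rho/3\ \text{ and }\ |\zeta-1|\ge3\rho/4.
\]
As $g$ tends to the rotation, $\kappa-\id$ and its first derivatives tend to zero uniformly on $\C$.
\end{lemma}
\begin{proof}
Let $A$ be the annulus $||\zeta|-1|\le9\rho/20$. Every orbit of the rotation in $A$ enters $D(1,\rho/2)$. By compactness, there is $n$ such that, for every $g$ close to the rotation, the $g$-orbit of each point of $A$ enters this disk within $n$ steps. Choose a smooth function $\beta$ that equals $1$ on $D(1,\rho/2)$ and vanishes outside $D(1,3\rho/4)$. For $\zeta\in A$ and $0\le j\le n+1$, define
\[
 p_j(\zeta)=\beta(g^j(\zeta))\prod_{0\le i<j}\bigl(1-\beta(g^i(\zeta))\bigr)
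 \quad\text{and}\quad
 \kappa_0(\zeta)=\sum_{j=0}^{n}p_j(\zeta)\lambda^{-j}g^j(\zeta).
\]
Then $p_0+\dots+p_n=1$ and $p_{n+1}=0$. Hence $\kappa_0\to\id$ in $C^1(A)$ as $g$ tends to the rotation, and $\kappa_0=\id$ on $A\cap D(1,\rho/2)$. If $\beta(\zeta)=0$ and $\zeta,g(\zeta)\in A$, then $p_0(\zeta)=0$ and $p_{j+1}(\zeta)=p_j(g(\zeta))$. This gives $\kappa_0(\zeta)=\lambda^{-1}\kappa_0(g(\zeta))$. Finally, put $\kappa=\id+\chi\cdot(\kappa_0-\id)$, where $\chi$ is a fixed smooth cutoff supported in $A$ and equal to $1$ for $||\zeta|-1|\le2\rho/5$.
\end{proof}

\subsection{Attaching the fingers}

Let $h$ be univalent on a neighborhood of $\Db(0,1+\rho)$, with $h(0)=0$. Suppose that an entire function $G$ satisfies
\begin{equation}\label{eq:close}
 |G(h(\zeta))-h(\lambda\zeta)|<\eta\quad\text{for}\quad|\zeta|\le1+\rho.
\end{equation}
If $\eta$ is small, then $g=h^{-1}\circ G\circ h$ is close to the rotation. Moreover, the local inverses $g^{-j}$, $1\le j\le M$, are defined on $D(0,1+\rho/2)$ and close to $\zeta\mapsto\lambda^{-j}\zeta$ there.

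A \emph{chain} for $G$ consists of a simple curve $\Gamma^*$ to $\infty$ and arcs $\gamma_0,\dots,\gamma_{M-1}$ with the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item $\Gamma^*$ begins with the segment $h([1,1+\rho/4])$ and has no other point in $h(\Db(0,1+\rho/4))$. The arc $\gamma_0$ is an initial part of $\Gamma^*$ containing this segment.
\item For $1\le j<M$, the branch $h\circ g^{-j}\circ h^{-1}$ of $G^{-j}$ continues analytically along $\gamma_0$ to a map $\Phi_j$, and $\gamma_j=\Phi_j(\gamma_0)$ is disjoint from $\Gamma^*$.
\end{enumerate}
We put $\Phi_0=\id$. It is essential that the number $\eta$ in the next proposition does not depend on the chain.

\begin{proposition}[Surgery]\label{prop:surgery}
Given $h$ and $\varepsilon>0$, there is $\eta>0$ with the following property. Let $G$ be a tame entire function with exceptional value $b$ that satisfies \eqref{eq:close}. Let $(\Gamma^*,\gamma_0,\dots,\gamma_{M-1})$ be a chain such that $G\to b$ along $\Gamma^*$. Then there are a Jordan domain $\Delta_1$, an arc $J_1\subset\partial\Delta_1$, a terminal part $\Gamma_1$ of $\Gamma^*\setminus\gamma_0$, a map $\widetilde F:\C\setminus J_1\to\C$, and a $(1+\varepsilon)$-quasiconformal homeomorphism $\varphi$ of $\C$ fixing $0$ and $1$, such that the following hold.
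\begin{enumerate}
\item $h(\Db(0,1-\varepsilon))\subset\Delta_1$ and $J_1\subset[h(I)\cup\gamma_0]_\varepsilon$.
\item $\widetilde F=G$ outside $\overline{\Delta_1}$, and $|\widetilde F-G|<\varepsilon$ outside $[h(B)\cup\gamma_0]_\varepsilon$.
\item All limit values of $\widetilde F$ at $J_1$ lie in $[h(\lambda I)\cup G(\gamma_0)\cup\gamma_{M-1}]_\varepsilon$.
\item Conditions \textup{(M1)--(M3)} hold for
\[
 \widehat F=\varphi\circ\widetilde F\circ\varphi^{-1},\quad
 \widehat\Delta=\varphi(\Delta_1),\quad \widehat J=\varphi(J_1),\quad
 \widehat\Gamma=\varphi(\Gamma_1)\quad\text{and}\quad\widehat a=\varphi(b).
\]
Every critical point of $\widehat F$ is of the form $\varphi(z)$, where $z\notin\overline{\Delta_1}$ is a critical point of $G$ of the same multiplicity.
\end{enumerate}
\end{proposition}

\begin{proof}
The requirements on $\eta$ below depend only on $h$, $\rho$, $\lambda$ and $\varepsilon$. Two further parameters $s\ll s_0$ are chosen after $G$ and the chain.

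\emph{Step 1. The central disk.}
Let $\kappa$ be given by Lemma~\ref{lem:kappa}, and put $k=\kappa\circ h^{-1}$ and $\Delta_0=k^{-1}(\D)$. For small $\eta$,
\begin{equation}\label{eq:k}
 k(G(z))=\lambda k(z)\quad\text{if}\quad
 \bigl||k(z)|-1\bigr|\le3\rho/10\ \text{ and }\ |k(z)-1|\ge4\rho/5.
\end{equation}
For $t\ge1$ and $1\le j<M$, we have $|\lambda^{-j}t-1|\ge|\lambda^{-j}-1|>\rho$. Since $\kappa=\id$ on $D(1,\rho/2)$, repeated use of \eqref{eq:k} gives
\begin{equation}\label{eq:radial}
 k(\Phi_j(h(\zeta)))=\lambda^{-j}\zeta
 \quad\text{for $\zeta$ near $[1,1+\rho/4]$ and $0\le j<M$.}
\end{equation}
Also, $G^j$ maps $h(\Db(0,1+\rho/5))$ into $h(D(0,1+\rho/4))$. Hence $\Phi_j$ sends points outside the second set to points outside the first. Near $\overline{\Delta_0}$, the arc $\gamma_j$ is therefore a radial segment in the coordinate $k$, and it meets $\overline{\Delta_0}$ only at its initial point.

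\emph{Step 2. The fingers.}
Each $\Phi_j$ is univalent near $\gamma_0$, because $G^j\circ\Phi_j=\id$. The arcs $\gamma_j$ are pairwise disjoint. Indeed, if $i<j$, then $G^i$ maps $\gamma_i\cap\gamma_j$ into $\gamma_0\cap\gamma_{j-i}$, which is empty by (C2).

Extend $h|_{\Db(0,1+\rho/4)}$ to a homeomorphism $\Theta$ of $\C$ with $\Theta([1,\infty))=\Gamma^*$, and write $\gamma_0=\Theta([1,t^*])$. For small $s>0$, define
\[
 P=\Theta\bigl(\{1-s<|\zeta|<t^*+s,\ |\arg\zeta|<s\}\bigr)\quad\text{and}\quad
 \Delta_1=\Delta_0\cup\bigcup_{j=0}^{M-1}\Phi_j(P).
\]
The sets $\Phi_j(\overline P)$ are pairwise disjoint, and those with $j\ge1$ miss $\Gamma^*$. By Step~1, each is a rotated sector in the coordinate $k$ near $\overline{\Delta_0}$. Hence $\Delta_1$ is a Jordan domain. The curve $\Gamma_1=\Theta([t^*+s,\infty))$ meets $\overline{\Delta_1}$ only at its initial point, which lies on $\partial P$.

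\emph{Step 3. Collapsing the fingers.}
Choose $s_0>0$ so small that \eqref{eq:radial} holds on $\Db(1,s_0)$, and that the disks $\lambda^{-j}\Db(1,s_0)$, $0\le j\le M$, are pairwise disjoint. We also require that those with $j=0,M$ lie in $B$ and that the others miss $\overline B$.

Let $c_0:h(\D)\cup P\to\D$ be conformal, with $c_0(0)=0$ and $(c_0\circ h)'(0)>0$. By the kernel theorem, $c_0\circ h\to\id$ locally uniformly in $\D$ as $s\to0$. This map extends univalently, by reflection in $\T$, to the complement of the arc $\{e^{i\theta}:|\theta|\le s\}$. The extensions form a normal family, so they tend to the identity locally uniformly in $\C\setminus\{1\}$.

Take a smooth cutoff $0\le\chi\le1$ that equals $1$ on $D(1,s_0/2)$ and vanishes outside $D(1,3s_0/4)$. Put $c=c_0$ on $P\cup h(\D\cap D(1,s_0/2))$, and
\[
 c(h(\zeta))=\zeta\exp\Bigl(\chi(\zeta)\log\frac{c_0(h(\zeta))}{\zeta}\Bigr)
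 \quad\text{for}\quad\zeta\in\D\setminus D(1,s_0/2).
\]
For small $s$, this is a proper local diffeomorphism of degree one from $h(\D)\cup P$ to $\D$. It is therefore a homeomorphism, and its dilatation tends to $1$ as $s\to0$. It maps
\[
 U_0=P\cup h(\D\cap D(1,s_0))
\]
onto $\D\cap D(1,s_0)$, and agrees with $k$ near $h(\D\cap\partial D(1,s_0))$.

Let $U_j=\Phi_j(U_0)$, and define $H:\Delta_1\to\D$ by
\[
 H=\lambda^{-j}\,c\circ G^j\ \text{ on }U_j\quad(0\le j<M),\qquad H=k\ \text{ elsewhere}.
\]
By \eqref{eq:radial}, the definitions match. Thus $H$ is a homeomorphism fixing $0$, and it extends to a homeomorphism of the closures. It is $(1+\varepsilon)$-quasiconformal if $\eta$ and $s$ are small.

\emph{Step 4. The new map.}
Put $J_1=H^{-1}(I)$, and define
\[
 \widetilde F=H^{-1}(\lambda H)\ \text{ on }\Delta_1
 \quad\text{and}\quad \widetilde F=G\ \text{ on }\C\setminus(\Delta_1\cup J_1).
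\]
On $U_j$ with $1\le j<M$, we have $H\circ G=\lambda H$, so $\widetilde F=G$ there. Now let $z\in\Delta_1$ lie in none of the sets $U_j$, and suppose that $k(z)\notin\lambda^{-M}D(1,s_0)$. Then $\lambda k(z)$ lies in none of the disks $\lambda^{-j}D(1,s_0)$ with $0\le j<M$. Hence
\[
 \widetilde F(z)=k^{-1}(\lambda k(z)).
\]
This value is within $\varepsilon$ of $G(z)$ if $\eta$ is small. By \eqref{eq:k}, it equals $G(z)$ when $k(z)$ is close to $\T\setminus I$. The excluded points are mapped by $H$ into a compact subset of $B$. We conclude that $\widetilde F=G$ near every point of $\partial\Delta_1\setminus J_1$. In particular, $\widetilde F$ is quasiregular on $\C\setminus J_1$. We have also proved (ii).

By the choice of $s_0$,
\[
 J_1\subset k^{-1}(I)\cup\overline{U_0}\quad\text{and}\quad
 H^{-1}(\lambda I)\subset k^{-1}(\lambda I)\cup\overline{U_{M-1}}.
\]
The limit values of $\widetilde F$ at $J_1$ lie in $G(J_1)\cup H^{-1}(\lambda I)$. This proves (i) and (iii) for small $\eta$, $s_0$ and $s$. The initial point of $\Gamma_1$ is an interior point of the arc $J_1$.

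\emph{Step 5. Straightening.}
Let $\mu$ be the Beltrami coefficient of $H$ on $\Delta_1$. At a point whose $\widetilde F$-orbit enters $\Delta_1$, define $\mu$ by pulling back under the first entry map. This map is an iterate of $G$, and so is holomorphic. Put $\mu=0$ at all other points. Then $\mu$ is invariant under $\widetilde F$ on $\C\setminus J_1$, and its norm is that of the Beltrami coefficient of $H$. Let $\varphi$ solve the Beltrami equation for $\mu$ and fix $0$ and $1$.

The map $\widehat F$ is holomorphic on $\C\setminus\widehat J$. The conformal map $H\circ\varphi^{-1}:\widehat\Delta\to\D$ conjugates it to the rotation. Since $G$ is locally injective on $\overline{\Delta_0}$ and on $\Phi_j(\overline P)$ for $j\ge1$, the map $\widetilde F$ is locally injective on $\overline{\Delta_1}\setminus J_1$. This gives (M2), the assertion on critical points, and (T1). Condition (M3) is immediate.

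For (T2), suppose that $z_n\to\infty$ and $G(z_n)\to w\in\C\setminus\{b\}$. For large $n$, there are inverse branches of $G$ through $z_n$ on a fixed disk about $w$. After shrinking the disk, their images eventually miss $\overline{\Delta_1}$, by Lemma~\ref{lem:far-branches}. Their conjugates by $\varphi$ are inverse branches of $\widehat F$ on a fixed neighborhood of $\varphi(w)$. Thus $\widehat F$ is tame with exceptional value $\varphi(b)$.
\end{proof}

\section{The inductive step}\label{sec:induction}

\begin{proposition}[Improving a model]\label{prop:step}
Let $\calM=(F,\Delta,J,\Gamma,a,\delta)$ be a model and let $0<R_0<R_1<R_2$. Suppose that $J$ lies beyond $R_0$ and $\Gamma$ lies beyond $R_1$. Let $\varepsilon>0$, let $L\subset\Delta$ be compact, and let $D_1,\dots,D_n$ be open disks containing $\Db(a,30\delta)$. Then there is a model $\widehat\calM=(\widehat F,\widehat\Delta,\widehat J,\widehat\Gamma,\widehat a,\widehat\delta)$ such that
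\begin{enumerate}
\item $\widehat J$ lies beyond $R_1$ and $\widehat\Gamma$ lies beyond $R_2$;
\item $|\widehat F-F|<\varepsilon$ on $\Db(0,R_0)$, and $L\subset\widehat\Delta$;
\item $\widehat\delta<\min\{\varepsilon,\delta/2\}$ and $|\widehat a-a|<2\delta$;
\item $\nu(\widehat F,D_i)\le\nu(F,D_i)$ for $1\le i\le n$.
\end{enumerate}
\end{proposition}

The proof occupies this section. We construct an entire function $G$ and a chain for it whose first arc is long and whose last arc is short. We then apply Proposition~\ref{prop:surgery}.

\subsection{The initial choices}\label{subsec:choices}

Let $h:\overline\D\to\overline\Delta$ be the Riemann map with $h(0)=0$ and $h(1)=p$, where $p$ is the initial point of $\Gamma$. Then $F(h(\zeta))=h(\lambda\zeta)$ whenever $h(\zeta)\notin J$. The point $b=h(\lambda)$ belongs to $\Cl(F)$, so $|b-a|<\delta$. Fix $0<\widehat\delta<\min\{\varepsilon,\delta/2\}$, and put
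\[
 V=D(b,\widehat\delta/2).
\]
By Lemma~\ref{lem:tame}(i), there are open disks $D_i'$ with
\[
 \Db(a,30\delta)\subset D_i',\quad\overline{D_i'}\subset D_i\quad\text{and}\quad\nu(F,D_i')=\nu(F,D_i).
\]
Choose a closed disk $K$ about $0$, of radius between $R_0$ and $R_1$, which misses $J$.

Extend $h$ to a homeomorphism $\Theta$ of $\C$ with $\Theta([1,\infty))=\Gamma$. Choose $t_0>1$ such that $\Theta([t_0,\infty))$ lies beyond $R_2$. Let $\Pi$ be the countable set consisting of $a$, the critical values of $F$, and their forward images, as far as these are defined. The set $J\cup\{|F-a|<\delta\}$ is an open neighborhood of $J\cup\Gamma$. Hence a small generic perturbation of $\Gamma$ over $(1,t_0+1)$ preserves all our assumptions. After modifying $\Theta$ accordingly, we may assume that
\begin{equation}\label{eq:generic}
 \Theta(t)\notin\Pi\quad\text{for}\quad1<t\le t_0.
\end{equation}

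Choose $r<1$ so close to $1$ that $L\subset h(D(0,r))$, that $\Theta(\Db(1,2(1-r)))$ lies beyond $R_1$, and that
\begin{equation}\label{eq:r}
 h(\zeta)\in V\quad\text{for}\quad\zeta\in\overline\D\cap\Db(\lambda,2(1-r)).
\end{equation}
Let $m\ge1$ be the least integer with $h(\lambda^{-m})\in J$. Choose an admissible $\rho<1-r$ so small that the integer $M$ in \eqref{eq:BIM} satisfies $M>m$. Put
\[
 h_r(\zeta)=h(r\zeta)\quad\text{and}\quad\Gamma^*=\Theta([r,\infty)).
\]
Since $r(1+\rho)<1$, the map $h_r$ is univalent near $\Db(0,1+\rho)$. The closed set $h_r(\overline B)\cup\Gamma^*$ lies beyond $R_1$. Moreover, \eqref{eq:r} and $|\lambda^{-M}-1|<\rho$ give
\begin{equation}\label{eq:inV}
 h(\lambda[r,1])\cup h_r(\lambda I)\cup h\bigl(\lambda^{-(M-1)}[r,1]\bigr)\subset V.
\end{equation}

Fix a small $\varepsilon_1>0$. The conditions on $\varepsilon_1$ appear in Subsection~\ref{subsec:completion}, and they involve only the objects chosen so far. Let $\eta$ be given by Proposition~\ref{prop:surgery} for $h_r$ and $\varepsilon_1$.

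We next choose an open neighborhood $\Omega$ of $J\cup\Gamma$. In the coordinate $\Theta$, it is the union of a thin annular sector around $h^{-1}(J)$ and a horn $\{x+iy:x>1,\ |y|<w(x)\}$. Here $w$ is positive, continuous and nonincreasing, and constant near $1$. If both are thin enough, then $\Omega$ misses $K$ and $h_r(\Db(0,1+\rho))$, and
\begin{equation}\label{eq:Omega}
 F(\Omega\setminus J)\subset D(a,\delta)\quad\text{and}\quad F(z)\to a\text{ as $z\to\infty$ in }\Omega.
\end{equation}
The set
\[
 T=\Omega\setminus\Gamma^*
\]
is the union of two disjoint corridors, one on each side of $\Gamma^*$. Note that $\Gamma^*\setminus\Omega\subset h([r,1))$.

\subsection{Lifts under the model}\label{subsec:lifts}

Put $\sigma_0(t)=\Theta(t)$ for $r\le t\le t_0$. For $1\le j<M$, let $\sigma_j$ be the maximal lift of $\sigma_{j-1}$ under $F$ that starts at $x_j=h(r\lambda^{-j})$ and stays in $\C\setminus\Omega$.

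\begin{lemma}[The lifts become short]\label{lem:lifts}
For $1\le j<M$, the lift $\sigma_j$ is a compact arc disjoint from $\Gamma^*$. It is a component of the closed set
\[
 Y_j=\{z\in\C\setminus\Omega:F(z)\in\sigma_{j-1}\}.
\]
The last arc $\sigma_{M-1}$ is contained in $V$.
\end{lemma}
\begin{proof}
We argue by induction on $j$. For $t\le1$, the lift is $\sigma_j(t)=h(\lambda^{-j}t)$, as long as it is defined. By (M2), it meets no critical point in this range. For $t>1$, the point $\sigma_{j-1}(t)$ lies outside $\overline\Delta$, and hence so does $\sigma_j(t)$. By \eqref{eq:generic}, the point $\sigma_{j-1}(t)$ is neither $a$ nor a critical value. Thus the lift meets no critical point at all.

The lift cannot tend to infinity as $t$ increases to some $t'$. Indeed, (T2) would then give an inverse branch through a point of the lift that is defined along the rest of $\sigma_{j-1}$ up to $t'$. Since $\C\setminus\Omega$ is closed, the lift is therefore defined on a closed interval $[r,t_j]$, with $t_j\le t_{j-1}$. If $t_j<t_{j-1}$, its continuation has points in $\Omega$ with parameters arbitrarily close to $t_j$. As $F$ is a local homeomorphism along $\sigma_j$, this arc is a component of $Y_j$.

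We have $\sigma_j\cap\Delta\subset h(\lambda^{-j}[r,1))$ and $\Gamma^*\setminus\Omega\subset h([r,1))$. Hence $\sigma_j$ misses $\Gamma^*$. Finally, $h(\lambda^{-m})\in J\subset\Omega$ gives $t_m<1$. Since $M-1\ge m$, also $t_{M-1}<1$, and \eqref{eq:inV} shows that $\sigma_{M-1}\subset V$.
\end{proof}

We now choose neighborhoods of these arcs, starting with the last one. Let $\Sigma_{M-1}\subset V$ be a closed Jordan domain containing $\sigma_{M-1}$ in its interior. Suppose that $\Sigma_j$ has been chosen, where $j\ge1$. By Lemma~\ref{lem:lifts}, there is an open set $W_j\supset\sigma_j$ with
\[
 \overline{W_j}\subset\Sigma_j\setminus\Gamma^*\quad\text{and}\quad\partial W_j\cap Y_j=\varnothing.
\]
The compact set $F(\partial W_j\setminus\Omega)$ misses $\sigma_{j-1}$. Choose a closed Jordan domain $\Sigma_{j-1}$, containing $\sigma_{j-1}$ in its interior, such that
\begin{equation}\label{eq:trap}
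 F(\partial W_j\setminus\Omega)\cap\Sigma_{j-1}=\varnothing.
\end{equation}
For $1\le j<M$, fix also a closed disk $O_j\subset W_j$ centered at $x_j$.

\subsection{Moving the exceptional value}

Let $C$ be given by Lemma~\ref{lem:tame}(iii) for the radius $8\delta$, and put
\[
 C'=\{z\in C:|F(z)-a|\ge27\delta\}.
\]
Choose a compact neighborhood $C''\subset\C\setminus J$ of $C'$ on which $|F-a|>\delta$. By \eqref{eq:Omega}, the set
\[
 K^+=K\cup h_r(\Db(0,1+\rho))\cup C''\cup\bigcup_{j=1}^{M-1}(\partial W_j\setminus\Omega)
\]
is a compact subset of $\C\setminus\Omega$.

The next lemma opens a channel along $\Gamma^*$ on which the function is close to $b$. It also replaces the limit $a$ at infinity by $b$.

\begin{lemma}[Opening a channel]\label{lem:channel}
For every $\eta_1>0$, there is a meromorphic function $F^\sharp$ on $\C$ with the following properties.
\begin{enumerate}
\item $|F^\sharp-F|<\eta_1$ on $K^+$, and $|F^\sharp-F|<5\delta/2$ on $\C\setminus\Omega$.
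\item $F^\sharp(z)-F(z)\to b-a$ as $z\to\infty$.
\item $F^\sharp(\Gamma^*)$ is relatively compact in $V$.
\item There is a compact set $X_0\subset T$ such that $F^\sharp(T\setminus X_0)\subset D(a,4\delta)$.
\end{enumerate}
In particular, all poles of $F^\sharp$ lie in $X_0$.
\end{lemma}
\begin{proof}
For $1<t'<t''$, let $\Lambda=\Theta([t',t''])$. Let $\vartheta$ map the complement of $\Lambda$ in the sphere conformally onto $\D$, with $\vartheta(0)=0$. The Schwarz lemma gives $|\vartheta(z)|\le|z|/\dist(0,\Lambda)$ for $|z|<\dist(0,\Lambda)$. For fixed $t'$, we have $|\vartheta(\infty)|\to1$ as $t''\to\infty$. This follows from Beurling's projection theorem (see \cite[Chapter~III]{GarnettMarshall}), since $-\log|\vartheta|$ is the Green function and $\Lambda$ crosses annuli of unbounded modulus. Choose first $t'$ and then $t''$ large, with $|\vartheta(\infty)|\ge1/2$. The function
\[
 v=(b-a)\,\vartheta/\vartheta(\infty)
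\]
then satisfies $|v|<2\delta$ and $v(\infty)=b-a$, and it is as small as we wish on $K^+\cup\overline\Delta$.

The function $F+v$ tends to $b$ along $\Gamma$. Choose $t'''>t''$ such that it maps $\Theta([t''',\infty))$ into $D(b,\widehat\delta/4)$. Let $Q$ be a bounded Jordan domain with
\[
 J\cup\Theta([1,t'''])\subset Q\quad\text{and}\quad\overline Q\subset\Omega,
\]
such that $\Gamma^*\cap\overline Q$ is a crosscut of $Q$. It can be obtained by thinning and truncating $\Omega$. By \eqref{eq:inV} and the choice of $v$, the values of $F+v$ on both components of $\Gamma^*\setminus Q$ lie in a compact subset of $V$. Extend $F+v$ from $\C\setminus Q$ continuously over the crosscut, with values in $V$. This gives a continuous function $\Psi$ on the closed set $\mathcal K=(\C\setminus Q)\cup\Gamma^*$, holomorphic in its interior.

By the Laurent expansion at infinity, $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ is entire and $\Psi_1(\infty)=0$. The complement of $\mathcal K\cup\{\infty\}$ has two components. By Mergelyan's theorem, $\Psi_1$ is a uniform limit on $\mathcal K$ of rational functions that vanish at infinity. Let $F^\sharp$ be the sum of $\Psi_0$ and a sufficiently good approximant. Then (i)--(iii) hold. On $\partial Q$, on the crosscut, and on $\Omega\setminus Q$, we have $|\Psi-a|<3\delta$. Hence (iv) holds with
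\[
 X_0=\{z\in\overline Q:F^\sharp(z)\notin D(a,4\delta)\},
\]
which is a compact subset of $Q\setminus\Gamma^*$.
\end{proof}

\subsection{The entire approximation}

\begin{lemma}[The function $G$]\label{lem:G}
There is an entire function $G$ with the following properties.
\begin{enumerate}
\item $|G-F|<\varepsilon_1$ on $K$, and \eqref{eq:close} holds with $h_r$ in place of $h$. For $g=h_r^{-1}\circ G\circ h_r$, we have $h_r(g^{-j}(1))\in O_j$ for $1\le j<M$.
\item $G(\Gamma^*)$ is relatively compact in $V$, and $G\to b$ along $\Gamma^*$.
\item $G$ is tame with exceptional value $b$, and $\nu(G,D_i')\le\nu(F,D_i')$ for all $i$.
\item For $1\le j<M$, no continuum $Z\subset\overline{W_j}$ with $G(Z)\subset\Sigma_{j-1}$ meets both $O_j$ and $\partial W_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F^\sharp$ be given by Lemma~\ref{lem:channel} for a small $\eta_1$. By \eqref{eq:trap}, the compact sets
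\[
 X_j=\{z\in\partial W_j:F^\sharp(z)\in\Sigma_{j-1}\},\qquad1\le j<M,
\]
are contained in $\Omega$ if $\eta_1$ is small. They miss $\Gamma^*$, so they lie in $T$. Apply Proposition~\ref{prop:corridor} to $F^\sharp$, with $X=X_0\cup\dots\cup X_{M-1}$ and $D=D(a,4\delta)$. Its hypotheses follow from Lemma~\ref{lem:channel} and \eqref{eq:Omega}. Let $G=G_N$, where $N$ is large and is chosen after $\eta_1$. Then
\begin{equation}\label{eq:GF}
\begin{gathered}
 |G-F|<2\eta_1\ \text{ on }K^+,\qquad|G-F|<3\delta\ \text{ on }\C\setminus\Omega,\\
 G(z)-F(z)\to b-a\quad\text{as $z\to\infty$ in }\C\setminus\Omega.
\end{gathered}
\end{equation}
This gives (i) for small $\eta_1$. Since $\Gamma^*\cap T=\varnothing$, it follows from Proposition~\ref{prop:corridor}(i) that (ii) holds.

\emph{The critical points.}
Let $z$ be a critical point of $G$ with $|G(z)-a|\ge30\delta$. By (ii) and Proposition~\ref{prop:corridor}(ii), we have $z\notin\Omega$. Hence $|F(z)-a|>27\delta$, and $\dist(F(z),\calA(F))>24\delta$. Suppose that $z\notin C$. Then $F$ has an inverse branch through $z$ on $D(F(z),8\delta)$. Its image misses $\Omega$ by \eqref{eq:Omega}. Lemma~\ref{lem:perturb} and \eqref{eq:GF} give $d_G(z)\ge2\delta$, which is a contradiction. Thus $z\in C'$.

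In particular, $\CV(G)$ is bounded. By Hurwitz's theorem, for small $\eta_1$ the critical points of $G$ in $C'$ lie near those of $F$, with at most the same total multiplicity near each. Those near a critical point whose $F$-value lies in the open disk $D_i'$ have their $G$-values in $D_i'$. This proves the inequalities in (iii).

\emph{Condition \textup{(T2)}.}
Suppose that $z_k\to\infty$ and $G(z_k)\to w\in\C\setminus\{b\}$. By (ii), only finitely many $z_k$ lie on $\Gamma^*$. Points of $T$ are covered by Proposition~\ref{prop:corridor}(iii). We may therefore assume that $z_k\notin\Omega$ for all $k$. Then $F(z_k)\to w'=w-b+a\ne a$. For large $k$, there are inverse branches of $F$ through $z_k$ on a fixed disk about $w'$ whose closure does not contain $a$. After shrinking the disk, their images tend uniformly to infinity, by Lemma~\ref{lem:far-branches}. By \eqref{eq:Omega}, they eventually miss $\Omega$. Hence $G-F\to b-a$ uniformly on these images, and Lemma~\ref{lem:perturb} gives $\liminf d_G(z_k)>0$. This completes the proof of (iii).

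\emph{The traps.}
Suppose that (iv) fails for some $j$ and for arbitrarily large $N$. A subsequence of the corresponding continua converges to a compact set $Z$ that meets both $O_j$ and $\partial W_j$. Let $y\in Z\cap\partial W_j$. By Proposition~\ref{prop:corridor}(iv), we have $y\notin X$ and $F^\sharp(y)\in\Sigma_{j-1}$. This contradicts the definition of $X_j$.
\end{proof}

\subsection{Completion of the step}\label{subsec:completion}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
The set $S(G)$ is countable by Lemma~\ref{lem:tame}. Make a generic perturbation of $\Gamma^*$ over the interval $(r(1+\rho/4),t_0+1)$, so that this part of the curve avoids $\bigcup_{0\le j<M}G^j(S(G))$. Keep the name $\Gamma^*$, and let $\gamma_0$ be its part over $[r,t_0]$. We take the perturbation smaller than $\varepsilon_1$, and so small that
\[
 \gamma_0\subset\Sigma_0,\quad G(\Gamma^*)\subset V\quad\text{and}\quad\Gamma^*\cap\overline{W_j}=\varnothing\ \text{ for }1\le j<M.
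\]
Condition (C1) holds for $h_r$.

The branches $h_r\circ g^{-j}\circ h_r^{-1}$ are defined near the initial segment of $\gamma_0$. They continue along the rest of $\gamma_0$, since the successive lifts of this part avoid $S(G)$. Let $\gamma_j$ be the resulting arcs. The arc $\gamma_j$ starts in $O_j$, and $G(\gamma_j)=\gamma_{j-1}$. If $\gamma_{j-1}\subset\Sigma_{j-1}$, then Lemma~\ref{lem:G}(iv) shows that $\gamma_j$ cannot reach $\partial W_j$. By induction,
\[
 \gamma_j\subset W_j\subset\Sigma_j\quad\text{for}\quad1\le j<M.
\]
Thus (C2) holds, and $\gamma_{M-1}\subset V$.

Apply Proposition~\ref{prop:surgery} to $G$ and this chain. We verify the conclusions for small $\varepsilon_1$, using that $\varphi$ and $\varphi^{-1}$ tend to the identity locally uniformly as $\varepsilon_1\to0$.

The sets $h_r(\lambda I)$, $G(\Gamma^*)$ and $\gamma_{M-1}$ lie in $V=D(b,\widehat\delta/2)$. Hence
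\[
 \Cl(\widehat F)\cup\widehat F(\widehat\Gamma\setminus\widehat J)\subset\varphi([V]_{\varepsilon_1})\subset D(\varphi(b),\widehat\delta).
\]
This is (M4), so $\widehat\calM$ is a model. Since $\widehat a=\varphi(b)$ and $|b-a|<\delta$, conclusion (iii) holds.

The arc $J_1$ lies within $2\varepsilon_1$ of the closed set $h_r(I)\cup\Theta([r,\infty))$, which lies beyond $R_1$. The curve $\Gamma_1$ lies within $\varepsilon_1$ of the closed set $\Theta([t_0,\infty))$, which lies beyond $R_2$. This gives (i).

The disk $K$ has positive distance from $h_r(\overline B)\cup\Theta([r,\infty))$. Hence $|\widetilde F-F|<2\varepsilon_1$ on $K$. Its interior contains $\Db(0,R_0)$, so $|\widehat F-F|<\varepsilon$ on $\Db(0,R_0)$. Also, $\Delta_1\supset h_r(\Db(0,1-\varepsilon_1))$ contains a fixed neighborhood of $L$. This gives (ii).

Finally, $\varphi(D_i')\subset D_i$. By Proposition~\ref{prop:surgery}(iv) and Lemma~\ref{lem:G}(iii),
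\[
 \nu(\widehat F,D_i)\le\nu(G,D_i')\le\nu(F,D_i')=\nu(F,D_i).
\]
This proves (iv).
\end{proof}

\section{The limit function}\label{sec:limit}

We now prove Theorem~\ref{thm:main}.

\subsection{The sequence of models}

Fix an admissible $\rho$, and let $h=\id$. For $s>0$, the function
\[
 G(z)=\frac{\lambda}{s}\,(1-e^{-sz})
\]
is tame with exceptional value $\lambda/s$, and tends to this value along $\Gamma^*=[1,\infty)$. As $s\to0$, it tends locally uniformly to the rotation. For small $s$, the arcs $\gamma_j=g^{-j}([1,1+\rho/4])$ form a chain with $\Gamma^*$. Proposition~\ref{prop:surgery}, with $\varepsilon=1/2$, therefore gives a model $\calM_0$. Condition (M4) holds if $\delta_0$ is large enough.

Choose radii $0<R_0<R_1<\cdots$ tending to infinity, with $J_0\cup\Gamma_0$ beyond $R_1$. We construct models $\calM_n=(F_n,\Delta_n,J_n,\Gamma_n,a_n,\delta_n)$ such that $J_n$ lies beyond $R_n$ and $\Gamma_n$ lies beyond $R_{n+1}$. Put
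\[
 D_n=D(a_n,31\delta_n).
\]
Given $\calM_n$, choose a closed Jordan domain $L_n\subset\Delta_n$ whose interior contains $0$, the set $L_{n-1}$ if $n\ge1$, and a point beyond $R_n$. This is possible because $J_n\subset\partial\Delta_n$. Apply Proposition~\ref{prop:step} with the radii $R_n,R_{n+1},R_{n+2}$, the set $L_n$, the disks $D_0,\dots,D_n$, and a number $\varepsilon_n\le2^{-n}$. The result is $\calM_{n+1}$. By part (iii) of that proposition, $\overline{D_{n+1}}\subset D(a_n,30\delta_n)$. Thus the disks are nested, and the induction can continue. Their closures shrink to a point $a_\infty$. Part (iv) gives
\begin{equation}\label{eq:nu}
 \nu(F_k,D_n)\le\nu_n:=\nu(F_n,D_n)<\infty\quad\text{for}\quad k\ge n.
\end{equation}

The functions $F_n$ converge locally uniformly to an entire function $f$ with $f(0)=0$ and $f'(0)=\lambda$. Each $F_n$ is nonconstant and bounded along $\Gamma_n$, so it is not a polynomial. Its Taylor series at $0$ therefore has a nonzero coefficient of degree greater than $n$. We choose $\varepsilon_k$, for $k\ge n$, so small that this coefficient remains nonzero in the limit. Then $f$ is transcendental.

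\subsection{The Siegel disk}

Let $h_n:\D\to\Delta_n$ be conformal, with $h_n(0)=0$ and $h_n'(0)>0$. Then
\[
 F_n(h_n(\zeta))=h_n(\lambda\zeta).
\]
The numbers $h_n'(0)$ are bounded below, since $L_0\subset\Delta_n$. They are also bounded above. Otherwise a subsequence of the maps $h_n(\zeta/h_n'(0))$ would converge to the identity on $\C$, and $f$ would be linear. Hence a subsequence of $h_n$ converges to a univalent map $h$ on $\D$, with $f(h(\zeta))=h(\lambda\zeta)$. Thus $0$ is the center of a Siegel disk containing $h(\D)$. We have $L_n\subset\Delta_k$ for $k\ge n$. By the kernel theorem, $h(\D)$ contains the interior of every $L_n$, and so it is unbounded. This proves Theorem~\ref{thm:main}(i).

\subsection{The singular values}

Put $S_k=\Db(a_k,\delta_k)\cup\CV(F_k)$. Passing to a subsequence, we may assume that the compact sets $S_k$ converge to a set $S_\infty$ in the Hausdorff metric of the sphere. By \eqref{eq:nu}, at most $\nu_n$ points of $S_\infty$ lie outside $\overline{D_n}$. Hence $S_\infty\cap\C$ is bounded, and $a_\infty$ is its only possible accumulation point. It remains to show that $S(f)\subset S_\infty$.

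Let $w\in\C\setminus S_\infty$, and choose a disk $O$ about $w$ whose closure misses $S_k$ for all large $k$. Let $z\in f^{-1}(O)$. For large $k$, we have $F_k(z)\in O$, and Lemma~\ref{lem:tame}(ii) gives an inverse branch $\psi_k$ of $F_k$ on $O$ with $\psi_k(F_k(z))=z$. These branches eventually omit any two given points at which $f\notin\overline O$. They therefore form a normal family. A limit $\psi$ is holomorphic and satisfies $f\circ\psi=\id$ and $\psi(f(z))=z$. Thus $f$ maps every component of $f^{-1}(O)$ conformally onto $O$, and $w\notin S(f)$. This proves Theorem~\ref{thm:main}(ii).\qed

\begin{thebibliography}{99}

\bibitem{Baker} I. N. Baker, \emph{An entire function which has wandering domains}, J. Austral. Math. Soc. Ser. A \textbf{22} (1976), 173--176.

\bibitem{Bishop} C. J. Bishop, \emph{Constructing entire functions by quasiconformal folding}, Acta Math. \textbf{214} (2015), 1--60.

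\bibitem{BishopLazebnik} C. J. Bishop and K. Lazebnik, \emph{A geometric approach to polynomial and rational approximation}, arXiv:2301.02888.

\bibitem{Brjuno} A. D. Brjuno, \emph{Analytic form of differential equations. I}, Trudy Moskov. Mat. Ob\v s\v c. \textbf{25} (1971), 119--262.

\bibitem{Douady} A. Douady, \emph{Disques de Siegel et anneaux de Herman}, S\'eminaire Bourbaki 1986/87, Ast\'erisque \textbf{152--153} (1987), 151--172.

\bibitem{DudkoLuoZhang} D. Dudko, Y. Luo and R. Zhang, \emph{Multicritical pseudo-Siegel bounds and the optimality of the Brjuno condition for all neutral polynomials}, arXiv:2610.37468.

\bibitem{EremenkoLyubich} A. E. Eremenko and M. Yu. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier (Grenoble) \textbf{42} (1992), 989--1020.

\bibitem{Gaier} D. Gaier, \emph{Lectures on Complex Approximation}, Birkh\"auser, Boston, 1987.

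\bibitem{GarnettMarshall} J. B. Garnett and D. E. Marshall, \emph{Harmonic Measure}, Cambridge University Press, Cambridge, 2005.

\bibitem{Geyer2001} L. Geyer, \emph{Siegel discs, Herman rings and the Arnold family}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3661--3683.

\bibitem{GeyerFinite} L. Geyer, \emph{Brjuno optimality and small cycles for rational maps and meromorphic functions of finite type}, arXiv:2612.29380.

\bibitem{GeyerGrowth} L. Geyer, \emph{Rotation numbers of Siegel disks and the growth of entire functions}, arXiv:2612.41412.

\bibitem{HaymanLingham} W. K. Hayman and E. F. Lingham, \emph{Research Problems in Function Theory}, Springer, Cham, 2019.

\bibitem{LehtoVirtanen} O. Lehto and K. I. Virtanen, \emph{Quasiconformal Mappings in the Plane}, 2nd ed., Springer, New York, 1973.

\bibitem{Lindsey} K. A. Lindsey, \emph{Shapes of polynomial Julia sets}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 1913--1924.

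\bibitem{Okuyama} Y. Okuyama, \emph{Linearization problem on structurally finite entire functions}, Kodai Math. J. \textbf{28} (2005), 347--358.

\bibitem{Pommerenke} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{RempeGillen} L. Rempe-Gillen, \emph{Hyperbolic entire functions with full hyperbolic dimension and approximation by Eremenko--Lyubich functions}, Proc. London Math. Soc. (3) \textbf{108} (2014), 1193--1225.

\bibitem{Russmann} H. R\"ussmann, \emph{\"Uber die Iteration analytischer Funktionen}, J. Math. Mech. \textbf{17} (1967), 523--532.

\bibitem{Shishikura} M. Shishikura, \emph{On the quasiconformal surgery of rational functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987), 1--29.

\bibitem{Siegel} C. L. Siegel, \emph{Iteration of analytic functions}, Ann. of Math. (2) \textbf{43} (1942), 607--612.

\bibitem{Yoccoz} J.-C. Yoccoz, \emph{Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques}, Ast\'erisque \textbf{231} (1995), 3--88.

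\end{thebibliography}
\end{document}
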